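\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\newtheorem{cex}[thm]{Counterexample}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
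\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sum}{Sum}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Cov}{Cov}

\title{Induced characters beyond adjointability\\ via the Segal conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The induced character formula of Carmeli, Cnossen, Ramzi and Yanovski applies to adjointable maps of spaces. In spectra, this excludes $BG\to\pt$ for every non-trivial compact Lie group $G$. We prove the formula under a weaker hypothesis, which is also necessary when the fibers have dualizable loop spaces. We then use the Segal conjecture to verify this hypothesis in $p$-complete spectra for two large classes of maps. In particular, for every homomorphism of compact Lie groups, the character of a local system of finite spectra determines the induced character whenever the latter is defined.
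\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Overview}
\subsubsection{Induction and division}
Let a finite group $G$ act on a finite-dimensional vector space $V$ of characteristic zero, and let $f$ be an equivariant endomorphism. The trace of $f$ on the coinvariants is
\begin{equation}\label{eq:classical}
\tr(f\mid V_G)=\frac{1}{|G|}\sum_{\gamma\in G}\tr(f\gamma\mid V).
\end{equation}
Carmeli, Cnossen, Ramzi and Yanovski \cite{CCRY} extended this identity to local systems with values in a presentably symmetric monoidal $\infty$-category $\cC$. A dualizable local system $V$ on a space $A$, together with a map $f\colon V\to V\otimes Y$, has a character $\chi_f\colon\one[LA]\to Y$ defined on the free loop space. Their induced character formula \cite[Theorem~B]{CCRY} reads
\begin{equation}\label{eq:CCRY}
\chi_{\Ind_g(f)}\simeq\chi_f\circ\Tr_\cC(g^*).
\end{equation}
It applies to the maps $g\colon A\to B$ which are \emph{$\cC$-adjointable}, meaning that $g_*$ preserves colimits and is $\cC$-linear.

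Adjointability serves two purposes. It makes $g_!V$ dualizable for every dualizable $V$, and it provides the division in \eqref{eq:classical}. But $g_!V$ is often dualizable when $g$ is not adjointable. For example, $V$ may be the suspension spectrum of a closed manifold with a free action of a compact Lie group $G$, and $g$ the map $BG\to\pt$. Both characters are then defined, and one can ask whether one still determines the other. With ordinary coefficients it does not. The regular representation of $C_p$ over $\FF_p$ has character zero and one-dimensional coinvariants. So does the regular representation of $S^1$ in chain complexes over any field.

\subsubsection{The sphere spectrum}
The purpose of this article is to show that the sphere behaves differently. For a finite group the reason is easy to describe. The sum in \eqref{eq:classical} refines to a class in the stable cohomotopy of $BG$, which in degree zero is a completion of the Burnside ring. In this ring the integer $|G|$ is replaced by the free orbit. Instead of dividing by $|G|$, one can read off the coefficient of the free orbit.

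For a general map $g$, the free orbit is replaced by a twisted norm map. We first prove, in any $\cC$ and for any $g$, a version of \eqref{eq:classical} with the denominator cleared. The remaining problem is to cancel the norm, and this is where the sphere is used.

\subsection{Main results}
Every map $g\colon A\to B$ has a dualizing object $D_g\in\cC^A$ and a twisted norm
\[
\Nm_g\colon g_c:=g_!(D_g\otimes-)\longrightarrow g_*,
\]
which is invertible if the fibers of $g$ are $\cC$-adjointable. We use the following terms.
\begin{itemize}
\item A dualizable $V\in\cC^A$ is \emph{$g$-admissible} if $g_!V$ is dualizable and $\Nm_g$ is invertible at $V^\vee$.
\item The map $g$ is \emph{weakly $\cC$-adjointable} if, for all $W\in\cC^A$, every map $g_cW\to\one$ extends along $\Nm_g$ to $g_*W$.
\item The map $g$ is \emph{loop-finite} if each fiber has finitely many components, and $\one[X]$ is dualizable for every space $X$ of paths between two points of a fiber.
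\end{itemize}

\begin{thmx}[Theorems \ref{thm:formula} and \ref{thm:converse}]\label{thmA}
Let $g\colon A\to B$ be weakly $\cC$-adjointable. There is a map $\int_g\colon(Lg)_*\one\to\one$ in $\cC^{LB}$ such that
\begin{equation}\label{eq:main}
\chi_{\Ind_g(f)}\simeq\int_g\chi_f
\end{equation}
for every $g$-admissible $V$ and every $f\colon V\to V\otimes Y$ with $Y$ dualizable. The pullbacks of $\int_g$ have the same property for all base changes of $g$. Conversely, a loop-finite map for which such an $\int_g$ exists is weakly $\cC$-adjointable.
\end{thmx}

When the fibers of $g$ are adjointable, $g$ is weakly adjointable, every dualizable $V$ is admissible, and $Y$ may be arbitrary (Remark \ref{rem:adjointable}). Our main theorem removes adjointability for the $\infty$-category $\Sp_p$ of $p$-complete spectra.

\begin{thmx}[Section \ref{sec:proofs}]\label{thmB}
Let $\cC=\Sp_p$, and let $g\colon A\to B$ satisfy one of the following conditions.
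\begin{enumerate}
\item[(1)] Each fiber has finitely many components, and its based loop spaces have finite-dimensional mod $p$ homology.
\item[(2)] The space $A$ is connected, the fibers are simply connected, and there is at least one dualizable $U\in\cC^A$ of non-zero dimension for which $g_!U$ is dualizable.
\end{enumerate}
Then $g$ is weakly adjointable, and \eqref{eq:main} holds for every $f\colon V\to V\otimes Y$ such that $V$, $g_!V$ and $Y$ are dualizable.
\end{thmx}

Condition (1) covers all families, over any base, of classifying spaces of compact Lie groups or $p$-compact groups. Together with \eqref{eq:CCRY}, it gives a formula for induction along any homomorphism.

\begin{thmx}[Section \ref{sec:proofs}]\label{thmC}
Let $g\colon BG\to BH$ be induced by a homomorphism of compact Lie groups.
\begin{enumerate}
\item[(1)] For each prime $p$ there is a map $\int_g\colon\Sph_p^{LBG}\to\Sph_p^{LBH}$ for which \eqref{eq:main} holds in $\Sp_p$ whenever $V$, $g_!V$ and $Y$ are dualizable.
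\item[(2)] Let $V$ be a finite spectrum with $G$-action such that $g_!V$ has finite underlying spectrum, and let $f$ be an endomorphism of $V$. Then the stable cohomotopy class $\chi_{\Ind_g(f)}\in\pi^0(LBH)$ depends only on $\chi_f\in\pi^0(LBG)$.
\end{enumerate}
\end{thmx}

One would like to have Theorem \ref{thmB} with no condition on $g$. This is false, already for the classifying space of the Pr\"ufer group. We also show that the sphere cannot be replaced by a complex orientable ring, and that neither the completion nor the condition on $Y$ can be omitted (Section \ref{sec:cex}). We do not know whether the existence of $U$ can be dropped from condition (2).

\subsection{Relation to other work}
The formula \eqref{eq:CCRY} has its origin in the linearity formulas of Ponto and Shulman \cite{PS}. Keidar and Ragimov \cite{KR} iterated it and, in the higher semiadditive case, expressed it as a semiadditive integral. Transchromatic and universal versions are studied in \cite{BenMoshe,Ragimov}. These formulas concern adjointable or ambidextrous maps, and we know of no earlier one for $BG\to\pt$ in spectra. A different question raised in \cite{CCRY}, the composability of Becker--Gottlieb transfers, was answered negatively in \cite{NaefStoll,LMN} and plays no role here.

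The closest precedent for our method is due to Malkiewich \cite{Malkiewich}. For a finite group, he identifies the composite of assembly, the Cartan map and coassembly in $K$-theory with a norm, and he combines a variant of this result with the Segal conjecture. Proposition \ref{prop:cleared} is a statement of the same kind for characters and arbitrary maps.

The twisted norm comes from \cite{Klein,NS,Cnossen}, and Lemma \ref{lem:frobenius} is a form of Rognes' duality theorem \cite{Rognes}. Proposition \ref{prop:admissible} extends a vanishing phenomenon found by Benson, Carlson and Robinson for finite groups \cite{BCR}. Our treatment of tori is modeled on the Tate orbit lemma \cite[Lemma~I.2.1]{NS}, and the passage to torus normalizers by transfer is classical \cite{BG}. In Theorem \ref{thm:nonzero} we lower a $p$-adic valuation by a power operation, an idea used in \cite{CSY}. The two deep inputs are the Segal conjecture \cite{Carlsson} and the theory of $p$-compact groups \cite{DW}.

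\subsection{Organization}
Section \ref{sec:norms} collects the formal properties of twisted norms, and Section \ref{sec:characters} proves Theorem \ref{thmA}. Both work in an arbitrary $\cC$. In Section \ref{sec:complete} we specialize to $\Sp_p$ and show that admissibility is often automatic. Section \ref{sec:sphere} establishes weak adjointability and proves Theorems \ref{thmB} and \ref{thmC}. Section \ref{sec:cex} contains the counterexamples.

\subsection{Conventions}
\begin{enumerate}
\item We give $\cC^A$ the pointwise tensor product, write $\hom$ for its internal hom, and put $W^\vee=\hom(W,\one)$. A constant local system has the same name as its value.
\item The adjoints of restriction $g^*$ are $g_!\dashv g^*\dashv g_*$. We freely use base change, the projection formula for $g_!$, the projection formula for $g_*$ with a dualizable factor, and the equivalence $\hom(g_!W,Z)\simeq g_*\hom(W,g^*Z)$.
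\item A space $F$ also denotes the map $F\to\pt$, and a point $x\in F$ the map $\pt\to F$. We put $\one[F]=F_!\one$ and $\one^F=F_*\one$.
\item For $f\colon V\to V\otimes Y$ in $\cC^A$, with $Y\in\cC$, we write $\Ind_g(f)$ for $g_!f\colon g_!V\to g_!V\otimes Y$.
\item We regard $\chi_f$ as a map $\one\to Y$ in $\cC^{LA}$. By \cite[Theorem~A]{CCRY}, it is the generalized trace in $\cC^{LA}$ of the pullback of $f$ composed with the monodromy. The choice of orientation of the loops is immaterial, provided it is made consistently.
\end{enumerate}

\section{Twisted norms}\label{sec:norms}
The twisted norm compares homology with cohomology along a map of spaces. In this section we recall its construction and record the properties needed later.

\subsection{Definition and basic properties}
\begin{cons}
Let $g\colon A\to B$ have diagonal $\Delta\colon A\to A\times_BA$. Put $D_g=\pr_{1*}\Delta_!\one$, and let
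\[
h\colon\pr_1^*D_g\longrightarrow\Delta_!\one
\]
be the counit. For $W\in\cC^A$ put $g_cW=g_!(D_g\otimes W)$. The norm $\Nm_g\colon g_cW\to g_*W$ is the mate of
\[
g^*g_cW\simeq\pr_{2!}\pr_1^*(D_g\otimes W)\xrightarrow{\ h\ }\pr_{2!}(\Delta_!\one\otimes\pr_1^*W)\simeq W.
\]
\end{cons}

Each step commutes with base change in $B$. Hence $\Nm_g$ is the family of the norms of the fibers, and admissibility may be checked on fibers. We write $D_x$ for the value of $D_g$ at $x$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(1)] For $Z\in\cC^B$, the norm at $W\otimes g^*Z$ is the composite
\[
g_cW\otimes Z\xrightarrow{\Nm_g\otimes Z}g_*W\otimes Z\longrightarrow g_*(W\otimes g^*Z).
\]
\item[(2)] If $V$ is $g$-admissible, then $\Nm_g$ is invertible at $V^\vee\otimes g^*Z$ for every $Z\in\cC^B$.
\item[(3)] For a point $x$ of a space $F$, the norm $\Nm_F$ is invertible at $x_!Z$ for every dualizable $Z\in\cC$.
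\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds by construction. In the situation of (2), the second map in (1) is $(g_!V)^\vee\otimes Z\to\hom(g_!V,Z)$, which is invertible since $g_!V$ is dualizable. For (3), we may take $Z=\one$ by (1). The norm is then the mate of the restriction of $h$ to $\{x\}\times F$. This mate is the base change equivalence $D_x\simeq F_*x_!\one$.
\end{proof}

\subsection{Loop-finite maps}
The condition on path spaces in the definition of a loop-finite map says that $\Delta_!\one$ is dualizable. Equivalently, $x_!\one\in\cC^F$ is dualizable for each point $x$ of each fiber $F$. Its dual is $x_*\one$.

\begin{lem}[cf.\ \cite{Rognes}]\label{lem:frobenius}
Let $g$ be loop-finite, and let $x$ be a point of a fiber $F$. Then $D_g$ is invertible and $x_!\one\simeq D_x\otimes x_*\one$ in $\cC^F$. Moreover, $x_!\one$ is $F$-admissible, and $\Nm_F$ is invertible at $x_!Z$ for every $Z\in\cC$.
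\end{lem}
\begin{proof}
Naturally in $y\in F$, we have
\[
(x_!\one)_y\simeq F_*\hom(y_!\one,x_!\one)\simeq F_*\bigl((y_!\one)^\vee\otimes x_!\one\bigr)
\simeq F_*x_!\bigl((y_!\one)^\vee_x\bigr)\simeq D_x\otimes(x_*\one)_y.
\]
Applying $F_!$ gives $\one\simeq D_x\otimes F_!x_*\one$, so $D_x$ is invertible. Thus $(x_!\one)^\vee\simeq x_!D_x^{-1}$, and $x_!\one$ is admissible by Lemma \ref{lem:basic}(3). The last claim follows from Lemma \ref{lem:basic}(2), since $x_!Z\simeq(x_!\one)^\vee\otimes D_x\otimes Z$.
\end{proof}

\subsection{Weak adjointability}
For $Y\in\cC$, let $\epsilon_Y\colon g_c\hom(D_g,Y)\to Y$ be the mate of evaluation. We write $\epsilon=\epsilon_\one$.

\begin{lem}\label{lem:universal}
A map $g$ is weakly $\cC$-adjointable if and only if there is a map $\rho\colon g_*D_g^\vee\to\one$ with $\rho\circ\Nm_g\simeq\epsilon$. In particular, weakly adjointable maps are stable under base change.
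\end{lem}
\begin{proof}
The condition is a special case of the definition. Conversely, by adjunction every map $g_cW\to\one$ has the form $\epsilon\circ g_c(w)$ for some $w\colon W\to D_g^\vee$. It is extended by $\rho\circ g_*(w)$.
\end{proof}

\section{Characters via twisted norms}\label{sec:characters}
In this section we construct the analogue of the sum in \eqref{eq:classical}. We show that its value on a character is the norm of a class which records the induced character. Theorem \ref{thmA} then follows by comparing maps out of the two ends of the norm.

\subsection{Summation over free loops}
Fix $g\colon A\to B$. Let $q\colon E\to LB$ be its base change along the evaluation map $LB\to B$, and put $D=D_q$. Transport around loops defines an automorphism $\phi$ of $E$ over $LB$. A loop in $A$ amounts to a point $x\in E$ and a path from $\phi(x)$ to $x$ in a fiber of $q$. So there is a pullback square
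\begin{equation}\label{eq:loops}
\begin{tikzcd}
LA\rar{e}\dar[swap]{e}&E\dar{\Delta}\\
E\rar{(1,\phi)}&E\times_{LB}E,
\end{tikzcd}
\end{equation}
and $qe\simeq Lg$. Pulling $h$ back along $(1,\phi)$ gives a map $h_\phi\colon D\to e_!\one$.

\begin{defn}
For $Y\in\cC$, precomposition with $h_\phi$ defines
\[
\Sum_g\colon(Lg)_*Y\simeq q_*\hom(e_!\one,Y)\longrightarrow q_*\hom(D,Y)\qquad\text{in }\cC^{LB}.
\]
\end{defn}

A character $\chi_f$ is a map $\one\to(Lg)_*Y$, so we may form $\Sum_g\chi_f$.

\begin{example}\label{ex:sum}
Let $\cC$ be semiadditive and let $g$ be $BG\to\pt$ for a finite group $G$. The diagonal is a finite covering, so $\Delta_!\one\simeq\Delta_*\one$ and $D\simeq\one$. The map $\Nm_g$ is the usual norm, and $\Sum_g\colon Y^{LBG}\to Y^{BG}$ is the transfer along the covering $LBG\to BG$, whose fiber is $G$.
\end{example}

\begin{prop}[Clearing the denominator]\label{prop:cleared}
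Let $g$ be any map of spaces, let $V$ be $g$-admissible, and let $f\colon V\to V\otimes Y$ with $Y\in\cC$ arbitrary. There is a map $\tau\colon\one\to q_c\hom(D,Y)$ in $\cC^{LB}$ such that
\[
\Nm_q\circ\,\tau\simeq\Sum_g\chi_f\qquad\text{and}\qquad\epsilon_Y\circ\tau\simeq\chi_{\Ind_g(f)}.
\]
\end{prop}
\begin{proof}
We also write $V$ for its pullback to $E$, which is $q$-admissible. Let $M=q_!V$, with unit $u\colon V\to q^*M$. Transport gives an equivalence $V\simeq\phi^*V$, and composing it with $f$ gives $f^\phi\colon V\to\phi^*V\otimes Y$. Under $\phi e\simeq e$, the pullback of the transport to $LA$ is the monodromy of $V$. The monodromy of $M$ is $q_!V\simeq q_!\phi^*V\to q_!V$. Therefore:
\begin{enumerate}
\item[(i)] $\chi_f$ is the trace of $e^*f^\phi$;
\item[(ii)] $\chi_{\Ind_g(f)}$ is the trace of the mate $\bar f\colon M\to M\otimes Y$ of $(\phi^*u\otimes Y)\circ f^\phi$.
\end{enumerate}

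Both traces will be computed from the following pairing on $E\times_{LB}E$:
\[
\kappa\colon\pr_1^*(D\otimes V^\vee)\otimes\pr_2^*V\xrightarrow{\ h\ }\Delta_!\one\otimes\pr_1^*V^\vee\otimes\pr_2^*V
\simeq\Delta_!(V^\vee\otimes V)\xrightarrow{\ \ev\ }\Delta_!\one\longrightarrow\one.
\]
Taking its mate along $\pr_1$, and then along $q$, gives
\[
\kappa_1\colon D\otimes V^\vee\otimes q^*M\to\one\qquad\text{and}\qquad\kappa_2\colon q_cV^\vee\otimes M\to\one.
\]
We can also reach $\kappa_2$ by taking the mate along $\pr_2$ first. This turns the first arrow of $\kappa$ into the map $q^*q_cV^\vee\to V^\vee$ which defines the norm, tensored with $V$. Hence, under $q_*V^\vee\simeq M^\vee$,
\begin{equation}\label{eq:kappa}
\kappa_2\simeq\ev_M\circ(\Nm_q\otimes M).
\end{equation}

Let $j\colon V^\vee\otimes q^*(M\otimes Y)\to\hom(D,Y)$ be the mate of $\kappa_1\otimes Y$. Naturality of the norm and Lemma \ref{lem:basic} give a commutative square
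\[
\begin{tikzcd}
q_cV^\vee\otimes M\otimes Y\rar{q_cj}\dar["\simeq","\Nm_q\otimes M\otimes Y"']&q_c\hom(D,Y)\dar{\Nm_q}\\
M^\vee\otimes M\otimes Y\rar{q_*j}&q_*\hom(D,Y).
\end{tikzcd}
\]
Regard $\bar f$ as a map from $\one$ to the lower left corner. Lift it to the upper left corner, and let $\tau$ be the image of this lift under $q_cj$. Since $\epsilon_Y\circ q_cj\simeq\kappa_2\otimes Y$, equation \eqref{eq:kappa} shows that $\epsilon_Y\circ\tau$ is the trace of $\bar f$. By (ii), this is the second claim.

For the first claim, $\Nm_q\circ\,\tau\simeq q_*j\circ\bar f$ is the mate of
\[
D\xrightarrow{\ f^\phi\ }D\otimes V^\vee\otimes\phi^*V\otimes Y\xrightarrow{\ \phi^*u\ }D\otimes V^\vee\otimes q^*M\otimes Y\xrightarrow{\ \kappa_1\ }Y.
\]
We have $\kappa\simeq\pr_1^*\kappa_1\circ(1\otimes\pr_2^*u)$, so the last two arrows compose to $(1,\phi)^*\kappa\otimes Y$. By base change in \eqref{eq:loops}, the map $(1,\phi)^*\kappa$ is
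\[
D\otimes V^\vee\otimes\phi^*V\xrightarrow{\ h_\phi\ }e_!\one\otimes V^\vee\otimes\phi^*V\simeq e_!e^*(V^\vee\otimes V)\xrightarrow{\ \ev\ }e_!\one\longrightarrow\one.
\]
By (i), the whole composite is $h_\phi$ followed by the mate $e_!\one\to Y$ of $\chi_f$. This is the mate of $\Sum_g\chi_f$.
\end{proof}

\subsection{The induced character formula}
\begin{thm}\label{thm:formula}
Let $g$ be weakly $\cC$-adjointable. Choose $\rho$ as in Lemma \ref{lem:universal}, pull it back to $LB$, and put
\[
\int_g:=\rho\circ\Sum_g\colon(Lg)_*\one\longrightarrow\one.
\]
Then $\chi_{\Ind_g(f)}\simeq\int_g\chi_f$ for every $g$-admissible $V$ and every $f\colon V\to V\otimes Y$ with $Y$ dualizable. The same holds after any base change.
\end{thm}
\begin{proof}
As $Y$ is dualizable, the maps $\Sum_g$, $\Nm_q$ and $\epsilon_Y$ are obtained from the case $Y=\one$ by tensoring with $Y$. We apply $\int_g$ to $\chi_f$ in the same way. Proposition \ref{prop:cleared} gives
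\[
\int_g\chi_f\simeq(\rho\otimes Y)\circ\Nm_q\circ\,\tau\simeq\epsilon_Y\circ\tau\simeq\chi_{\Ind_g(f)}.
\]
The construction commutes with base change because $L$ preserves pullbacks.
\end{proof}

\begin{rem}\label{rem:adjointable}
If the fibers of $g$ are $\cC$-adjointable, then $\Nm_g$ is invertible and $g_!$ preserves dualizable objects \cite[\S4.2]{CCRY}. Proposition \ref{prop:cleared} then gives $\chi_{\Ind_g(f)}\simeq\epsilon_Y\Nm_q^{-1}\Sum_g\chi_f$ for all dualizable $V$ and all $Y$.
\end{rem}

\subsection{A converse}
For a loop-finite map, a formula for induced characters can be tested on the family of regular representations of the fibers.

\begin{thm}\label{thm:converse}
Let $g$ be loop-finite, and let $\mu\colon(Lg)_*\one\to\one$ be a map in $\cC^{LB}$. Suppose that, for every base change $g'$ of $g$ and every $g'$-admissible $V$, the pullback of $\mu$ takes $\chi_V$ to $\chi_{g'_!V}$. Then $g$ is weakly $\cC$-adjointable.
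\end{thm}
\begin{proof}
Write $D=D_g$, which is invertible by Lemma \ref{lem:frobenius}. Then $g_cD^\vee\simeq g_!\one$, and $\epsilon$ is the counit. Over the constant loops of $B$, the map $\mu$ restricts to $\mu_0\colon g_*W\to\one$, where $W$ is the right Kan extension of $\one$ along $B\times_{LB}LA\to A$.

Take $g'=\pr_1\colon A\times_BA\to A$ and $V=\Delta_!\one$. This is admissible by Lemma \ref{lem:frobenius}, and $g'_!V\simeq\one$. Over the constant loops of $A$, the character of $V$ is a map $\chi\colon\one\to\pr_2^*W$ on $A\times_BA$. Let $\chi^\sharp\colon g_!\one\to g_*W$ be its mate. The hypothesis gives $\mu_0\chi^\sharp\simeq\epsilon$. It remains to factor $\chi^\sharp$ through the norm.

Being a trace, $\chi$ factors through the coevaluation $\one\to V^\vee\otimes V\simeq\Delta_!Z$, where $Z=\Delta^*V^\vee$. Since $Z$ is dualizable, $\pr_{1*}\Delta_!Z\simeq D\otimes Z$. So the coevaluation corresponds to a map $z\colon D^\vee\to Z$, and it is the composite
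\[
\one\xrightarrow{\ h\otimes\pr_1^*D^\vee\ }\Delta_!D^\vee\xrightarrow{\ \Delta_!z\ }\Delta_!Z.
\]
Thus $\chi$ is $h\otimes\pr_1^*D^\vee$ followed by a map $\Delta_!D^\vee\to\pr_2^*W$. Let $\delta\colon D^\vee\to W$ be the mate of the latter. By the definition of the norm, $\chi^\sharp\simeq g_*(\delta)\circ\Nm_g$. Now apply Lemma \ref{lem:universal} with $\rho=\mu_0\circ g_*(\delta)$.
\end{proof}

\section{Local systems of $p$-complete spectra}\label{sec:complete}
In this section and the next, $\cC=\Sp_p$, so $\one=\Sph_p$. We write $k=H\FF_p$, and (co)homology has coefficients in $\FF_p$ unless indicated otherwise. Recall that an object of $\Sp_p$ is dualizable exactly when it is bounded below with finite-dimensional homology, and that its dimension is then its Euler characteristic. In particular, condition (1) of Theorem \ref{thmB} says that $g$ is loop-finite. A loop-finite space has finite fundamental groups.

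\subsection{Perfect local systems}
We call a local system on $F$ \emph{perfect} if it lies in the thick subcategory generated by the objects $x_!\one$. For local systems of $k$-modules we use the objects $x_!k$ instead. The following is a form of Nakayama's lemma.

\begin{lem}\label{lem:nakayama}
Let $R$ be $\one$ or $k$, and let $F$ be connected with $\pi_1F$ a finite $p$-group. Let $V$ be a local system of bounded below $R$-modules on $F$. If $\pi_*F_!(k\otimes_RV)$ is finite-dimensional, then $V$ is perfect.
\end{lem}
\begin{proof}
We induct on this dimension. Suppose $V\neq0$, and fix $x\in F$. There is a least $n$ for which $H=\pi_n(k\otimes_RV_x)$ is non-zero. By $p$-completeness and the Hurewicz theorem, $\pi_nV_x\to H$ is surjective. The group $\pi_nF_!(k\otimes_RV)$ is the space of coinvariants of $H$. It is non-zero, because the augmentation ideal of $\FF_p[\pi_1F]$ is nilpotent. Choose a map $\Sigma^nx_!R\to V$ representing a non-zero coinvariant. Passing to its cofiber lowers the dimension by one.
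\end{proof}

If $c\colon F'\to F$ is a finite covering of degree prime to $p$, the transfer exhibits $V$ as a retract of $c_!c^*V$. So $V$ is perfect as soon as $c^*V$ is.

\begin{lem}\label{lem:perfect}
Let $U\in\cC^F$ be dualizable and perfect. Then $\Nm_F$ is invertible at $U^\vee\otimes W$ for every $W\in\cC^F$, and $U$ is admissible.
\end{lem}
\begin{proof}
The functor $F_*\hom(U,-)$ preserves colimits, since for $U=x_!\one$ it is evaluation at $x$. So it suffices to treat $W=x_!\one$, where Lemma \ref{lem:basic}(3) applies. The object $F_!U$ is dualizable because $F_!x_!\one\simeq\one$.
\end{proof}

\subsection{Admissibility for loop-finite maps}
We recall what we need about $p$-compact groups. Let $F$ be connected and loop-finite, with $\pi_1F$ a $p$-group. The completion $F\to F^\wedge_p$ induces isomorphisms on the homology of $F$ and of $\Omega F$ \cite{BK}, and $F^\wedge_p$ is the classifying space of a $p$-compact group.

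\begin{thm}[Dwyer--Wilkerson {\cite[\S\S2, 8, 9]{DW}}; see also {\cite[\S2]{Grodal}}]\label{thm:DW}
Let $F$ be the classifying space of a $p$-compact group.
\begin{enumerate}
\item[(1)] The algebra $H^*(F)$ is finitely generated.
\item[(2)] Assume that $F$ is simply connected. The maximal tori $K(\ZZ_p^r,2)\to F$, with their equivalences over $F$, form a space $B\mathcal W$ for a finite group $\mathcal W$. Let $N\to B\mathcal W$ be the tautological family of tori, and $s\colon N\to F$ the canonical map. Then $s$ induces an isomorphism on $H^*(-;\ZZ_p)\otimes\QQ$. If $N'\to N$ is the covering associated with a Sylow $p$-subgroup of $\mathcal W$, the fiber of $N'\to F$ has finite-dimensional homology.
\end{enumerate}
\end{thm}

A class $\zeta\in H^d(F)$ is a map $k\to\Sigma^dk$ of local systems. We denote its cofiber by $k/\zeta$.

\begin{lem}\label{lem:koszul}
Let $F$ be connected and loop-finite. There are homogeneous $\zeta_1,\dots,\zeta_m\in H^*(F)$ of positive degrees such that $Q=k/\zeta_1\otimes_k\dots\otimes_kk/\zeta_m$ is a perfect local system of $k$-modules.
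\end{lem}
\begin{proof}
Let $c\colon F'\to F$ be the covering associated with a Sylow $p$-subgroup of $\pi_1F$. By Theorem \ref{thm:DW}(1), the algebra $H^*(F')$ is finitely generated.

We recall Evens' argument that each $y\in H^{2d}(F')$ with $d>0$ is integral over $H^{\mathrm{even}}(F)$. Let $z$ generate $H^2(\mathbb{CP}^\infty)$. Apply the multiplicative transfer \cite{Evens,FM} of the covering $c\times\mathbb{CP}^\infty$ to $z^d-y$. The result is a polynomial in $H^{\mathrm{even}}(F)[z]$, which is monic, as one sees by restricting to a point of $F$. Its pullback to $F'$ is divisible by $z^d-y$, because the diagonal is a component of $F'\times_FF'$. Hence $z$, and so $y=z^d$, is integral over $H^{\mathrm{even}}(F)$ in the extension $H^{\mathrm{even}}(F')[z]/(z^d-y)$ of $H^{\mathrm{even}}(F')$.

It follows that $H^*(F')$ is a finite module over $\FF_p[\zeta_1,\dots,\zeta_m]$ for some $\zeta_i\in H^*(F)$ of positive even degrees. Then $\pi_*F'_*c^*Q$ is a finite module over the same ring, and each $\zeta_i^2$ annihilates it. So it is finite-dimensional. The $k$-linear dual of $Q$ is a shift of $Q$, so $\pi_*F'_!c^*Q$ is finite-dimensional as well. By Lemma \ref{lem:nakayama}, $c^*Q$ is perfect, and hence so is $Q$.
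\end{proof}

\begin{prop}\label{prop:admissible}
Let $g$ be loop-finite. If $V$ and $g_!V$ are dualizable, then $V$ is $g$-admissible.
\end{prop}
\begin{proof}
We may assume that $g$ is $F\to\pt$ with $F$ connected. Let $t(W)$ be the cofiber of the norm at $W$. Both $F_cV^\vee$ and $F_*V^\vee\simeq(F_!V)^\vee$ are bounded below, so $t(V^\vee)$ is bounded below. Since $F_!V$ is dualizable, Lemma \ref{lem:basic}(1) gives $t(V^\vee)\otimes k\simeq t(V^\vee\otimes k)$. It therefore suffices to show that the latter vanishes.

If $X$ is non-zero and bounded below, and $d>0$, then the cofiber of any map $X\to\Sigma^dX$ is again non-zero and bounded below. Apply this successively to the classes $\zeta_i$ of Lemma \ref{lem:koszul}. We find that $t(V^\vee\otimes k)\neq0$ would imply $t(V^\vee\otimes Q)\neq0$. But $V^\vee\otimes Q$ lies in the thick subcategory generated by $x_!(V_x^\vee\otimes k)$, and $t$ vanishes there by Lemma \ref{lem:frobenius}.
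\end{proof}

\subsection{Composition of norms}
Consider maps $A\xrightarrow{s}A'\xrightarrow{q}B$ such that $q$ and $g=qs$ are loop-finite. We write $s_b\colon A_b\to A'_b$ for the map on fibers over $b\in B$.

\begin{lem}\label{lem:composition}
\begin{enumerate}
\item[(1)] If $s$ is loop-finite, then $\Nm_g$ is equivalent to the composite of norms $q_cs_c\to q_cs_*\to q_*s_*$.
\item[(2)] If each $(s_b)_*$ preserves colimits, then $\Nm_g$ is equivalent to $\Nm_q\colon q_cs_*\to q_*s_*$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $F$ be a space. A colimit-preserving functor $\Phi\colon\cC^F\to\cC$ has the form $F_!(Z\otimes-)$ with $Z\in\cC^F$. Colimit-preserving endofunctors of $\cC^F$ are similarly given by objects of $\cC^{F\times F}$. Hence
\[
\Map(\Phi,F_*)\simeq\Map(F^*\Phi,\mathrm{id})\simeq\Map(\pr_1^*Z,\Delta_!\one)\simeq\Map(Z,D_F)\simeq\Map(\Phi,F_c).
\]
In other words, a transformation $\Phi\to F_*$ has a contractible space of factorizations through $\Nm_F$.

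Over each $b\in B$, the transformations in (1) and (2) are of this form with $F=A_b$. By contractibility, their factorizations are natural in $b$. By Lemma \ref{lem:basic}(3), it remains to show that the transformations are invertible at each $x_!\one\in\cC^{A_b}$. By Lemma \ref{lem:frobenius} we may use $x_*\one$ instead. The same lemma shows that the norm of $A'_b$ is invertible at $(s_b)_*x_*\one\simeq s(x)_*\one$. This proves (2).

For (1), we also need $\Nm_{s_b}$ to be invertible at $x_*\one\simeq(x_!\one)^\vee$. This is Proposition \ref{prop:admissible}, since $x_!\one$ and $(s_b)_!x_!\one$ are dualizable.
\end{proof}

\begin{cor}\label{cor:closure}
\begin{enumerate}
\item[(1)] If $s$ is loop-finite and both $s$ and $q$ are weakly adjointable, then so is $g$.
\item[(2)] Suppose that each $(s_b)_*$ preserves colimits. If $q$ is weakly adjointable, then so is $g$. The converse holds if the counit $s_!\one\to\one$ has a section.
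\end{enumerate}
\end{cor}
\begin{proof}
For (1), a map $q_cs_cW\to\one$ is the mate of a map $s_c(s^*D_q\otimes W)\to\one$. The latter extends over $s_*(s^*D_q\otimes W)\simeq D_q\otimes s_*W$, where we use that $D_q$ is invertible. So the original map extends over $q_cs_*W$, and then over $q_*s_*W$. Now apply Lemma \ref{lem:composition}(1).

The first claim of (2) is immediate from Lemma \ref{lem:composition}(2). A section of the counit makes every $W\in\cC^{A'}$ a retract of $\hom(s_!\one,W)\simeq s_*s^*W$. So $\Nm_q$ at $W$ is a retract of $\Nm_g$ at $s^*W$, and the extension property passes to retracts.
\end{proof}

\section{Weak adjointability over the sphere}\label{sec:sphere}
We now construct the maps $\rho$ of Lemma \ref{lem:universal}. For finite groups they come from the Segal conjecture. From there we pass to tori, then to their normalizers, and then to all loop-finite maps. We also give a second argument, which requires no information about loop spaces.

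\subsection{Finite groups}
Let $X$ be a finite groupoid. Let $\Cov(X)$ be the groupoid of functors from $X$ to finite sets in which the stabilizer of every element is a \emph{non-trivial} $p$-group. It is symmetric monoidal under disjoint union. The group completion of the groupoid of finite sets is $\Sph$, so there is a canonical map $\Cov(X)^{\mathrm{gp}}\to\Sph^X$.

\begin{thm}[Segal conjecture \cite{Carlsson,MM}; cf.\ {\cite[\S7]{Ragnarsson}}]\label{thm:segal}
The norm and the canonical map together induce an equivalence
\[
\one[X]\oplus(\Cov(X)^{\mathrm{gp}})^\wedge_p\xrightarrow{\ \simeq\ }\one^X.
\]
\end{thm}

For $X=BG$ this is the familiar splitting of $\one^{BG}$ into the summands $\one[B(N_GP/P)]$, indexed by the conjugacy classes of $p$-subgroups $P$. The norm is the summand of the trivial subgroup. In the form above, the splitting is natural under equivalences of $X$. Thus the norm has a natural retraction
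\[
r_X\colon\one^X\longrightarrow\one[X].
\]

\begin{cor}\label{cor:finite}
If the fibers of $g$ are finite groupoids, then $D_g\simeq\one$ and $\Nm_g\colon g_c\one\to g_*\one$ has a retraction. In particular, $g$ is weakly adjointable.
\end{cor}
\begin{proof}
We have $D_g\simeq\one$ as in Example \ref{ex:sum}. The maps $r_{A_b}$ assemble to a retraction, and Lemma \ref{lem:universal} applies.
\end{proof}

\begin{example}
For a finite group $G$, let $\rho_G\colon\one^{BG}\to\one$ be $r_{BG}$ followed by the augmentation. If $G$ is a $p$-group, $\rho_G$ sends the class of a finite $G$-set to its number of free orbits. When $V$, $V_{hG}$ and $Y$ are dualizable, Theorem \ref{thm:formula} and Proposition \ref{prop:admissible} give
\[
\tr(f\mid V_{hG})=\rho_G\Bigl(\sum_{[\gamma]}\mathrm{trf}_{C(\gamma)}^G\,\chi_f(\gamma)\Bigr).
\]
Here $[\gamma]$ runs over the conjugacy classes, $\chi_f(\gamma)\in\pi_0Y^{BC(\gamma)}$, and $\mathrm{trf}$ is the transfer from the centralizer. For instance, let $G=C_2$, $V=\Sph_2[C_2]$ and $f=\eta$. The two traces $\tr(f\gamma\mid V)$ are $2\eta=0$ and $0$. The sum above is nevertheless $\eta$ times the free orbit, and the formula returns $\eta$.
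\end{example}

\subsection{Tori}
\begin{prop}\label{prop:torus}
Let $\Lambda=\ZZ_p^r$. Every map with fibers $K(\Lambda,2)$ is weakly adjointable.
\end{prop}
\begin{proof}
Let $\Gamma$ be the discrete group $\mathrm{Aut}(\Lambda)$. By Lemma \ref{lem:universal}, it suffices to treat the universal such map, $g\colon B\Gamma\to K(\Lambda,3)_{h\Gamma}$. It is loop-finite and has a retraction, so $D_g$ is pulled back from an invertible object on the base. By Lemma \ref{lem:basic}(1), it is enough to find a retraction of $\Nm_g\colon g_c\one\to g_*\one$.

Using the Bockstein, factor $g$ as
\[
B\Gamma\xrightarrow{\ s\ }K(\Lambda/p,2)_{h\Gamma}\xrightarrow{\ q\ }K(\Lambda,3)_{h\Gamma}.
\]
The fibers of $s$ are $K(\Lambda/p,1)$, and those of $q$ are $F=K(\Lambda,2)$. By Lemma \ref{lem:composition}(1) and naturality, the norm of $g$ at $\one$ is the composite
\[
q_cs_c\one\longrightarrow q_*s_c\one\longrightarrow q_*s_*\one.
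\]
The second map has a retraction by Corollary \ref{cor:finite}. We claim that the first is invertible.

This can be checked on a fiber, where $s$ becomes multiplication by $p$ on $F$. Let $t$ be the cofiber of $\Nm_F$. Since $s_c\one\simeq s_!\one$, we must show that $t(s_!\one)=0$. The connectivities of the maps $s_!\one\to s_!\tau_{\le n}\one$ tend to infinity. So both $F_c$ and $F_*$ carry this tower to a limit diagram, and
\[
t(s_!\one)\simeq\lim_nt(s_!\tau_{\le n}\one).
\]
By exactness and $p$-completeness, it now suffices to show that $t(s_!k)=0$.

The local system $s_!k$ is a module over $k[\Omega F]$ with homotopy groups $H_*(K(\Lambda/p,1))$. The exterior algebra $H_*(\Omega F)$ acts through the injection of Hopf algebras
\[
H_*(K(\Lambda,1))\longrightarrow H_*(K(\Lambda/p,1)),
\]
whose target is a free module over its source. So $s_!k$ is a sum of shifts of $x_!k$, and $t(s_!k)=0$ by Lemma \ref{lem:frobenius}.
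\end{proof}

\subsection{Loop-finite maps}
\begin{thm}\label{thm:loopfinite}
Every loop-finite map $g\colon A\to B$ is weakly $\Sp_p$-adjointable.
\end{thm}
\begin{proof}
Factor $g$ through its fiberwise $1$-truncation. Both factors are loop-finite, and the fibers of the second are finite groupoids. By Corollaries \ref{cor:finite} and \ref{cor:closure}(1), we may therefore assume that $g$ has simply connected fibers. We may also assume that $B$ is connected.

Completing a fiber $F$ at $p$ does not change the ring $\one[\Omega F]$, so it does not change $\cC^F$. By Corollary \ref{cor:closure}(2), we may replace $g$ by its fiberwise $p$-completion. Each fiber $F$ is now as in Theorem \ref{thm:DW}(2).

The diagram $B\mathcal W\leftarrow N\to F$ is defined from the space of all maximal tori, so it is natural under equivalences of $F$. Forming it fiberwise gives a diagram
\[
T\longleftarrow\widetilde A\xrightarrow{\ s\ }A
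\]
of spaces over $B$. The fibers of $\widetilde A\to T$ are $K(\ZZ_p^r,2)$, and those of $T\to B$ are finite groupoids. The composite $\widetilde A\to B$ is loop-finite. It is weakly adjointable by Proposition \ref{prop:torus} and Corollaries \ref{cor:finite} and \ref{cor:closure}(1). To conclude by Corollary \ref{cor:closure}(2), we check its two conditions on $s$.

Consider $s\colon N\to F$ on one fiber, and let $x\in F$. The pullback of $x_!\one$ to $N'$ has as its colimit the suspension spectrum of the fiber of $N'\to F$. By Theorem \ref{thm:DW}(2) and Lemma \ref{lem:nakayama}, this pullback is perfect. The covering $N'\to N$ has degree prime to $p$, so $s^*x_!\one$ is perfect. It follows that
\[
(s_*-)_x\simeq N_*\hom(s^*x_!\one,-)
\]
preserves colimits, and that $(s_!\one)_x\simeq N_!s^*x_!\one$ is dualizable.

Since $F$ is simply connected and $s$ is an isomorphism on $H^*(-;\ZZ_p)\otimes\QQ$, the Serre spectral sequence shows that the fiber of $s$ is acyclic for this cohomology theory. Thus $s_!\one\in\cC^A$ is dualizable, of dimension $1$ at each point. The generalized trace of its diagonal is the Becker--Gottlieb pretransfer $\one\to s_!\one$. Its composite with the counit is $\dim(s_!\one)$, which is invertible. So the counit has a section.
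\end{proof}

\subsection{Local systems of non-zero dimension}
The next result makes no assumption on the homotopy groups of the fibers.

\begin{thm}\label{thm:nonzero}
Let $g\colon A\to B$ be any map with $A$ connected. Suppose that some dualizable $U\in\cC^A$ of non-zero dimension is perfect on each fiber of $g$. Then $g$ is weakly $\Sp_p$-adjointable.
\end{thm}
\begin{proof}
After a suspension, the dimension of $U$ at a point is a positive integer $m$. Let $P_0$ be the trivial group and $P_{i+1}=P_i\wr C_p$, so that $P_i$ acts on $p^i$ letters. Let $a_i$ be the number of free $P_i$-orbits in $X_i=\{1,\dots,m\}^{p^i}$. A point of $X_{i+1}=X_i^p$ has trivial stabilizer exactly when its coordinates lie in free $P_i$-orbits which are not all equal. Hence
\[
a_0=m,\qquad a_{i+1}=(a_i^p-a_i)/p.
\]
This recursion lowers a positive $p$-adic valuation by one. So $a_j$ is prime to $p$ for $j=v_p(m)$. Put $P=P_j$.

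Regard $U'=U^{\otimes p^j}$ as a local system on $A\times BP$. Its dimension corresponds to a map $d\colon\one\to\one^{BP}$ in $\cC^A$. Dimension is a symmetric monoidal functor \cite[\S2.4]{CCRY}, so the value of $d$ at a point depends only on $m$. It can thus be computed with $\one^{\oplus m}$ in place of $U$, where it is the class of the $P$-set $X_j$. Therefore
\[
\upsilon:=\rho_P\circ d\colon\one\longrightarrow\one\qquad\text{in }\cC^A
\]
has degree $a_j$ at each point, and is invertible.

Let $\ell\colon g_cW\to\one$ be the mate of $\ell^\flat\colon D_g\otimes W\to\one$. Work over $B\times BP$, keeping the name $g$ for $g\times BP$, and put $R=U'^\vee\otimes U'$. By Lemma \ref{lem:perfect}, the norm is invertible at $W\otimes R$. Coevaluation and evaluation then give
\[
g_*W\longrightarrow g_*(W\otimes R)\xleftarrow{\ \simeq\ }g_c(W\otimes R)\longrightarrow g_cW\xrightarrow{\ \ell\ }\one.
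\]
The two ends have trivial $P$-action, so this is a map $\theta\colon g_*W\to\one^{BP}$ in $\cC^B$. By naturality of the norm, $\theta\circ\Nm_g$ is the mate of $d\circ\ell^\flat$. Hence $\rho_P\circ\theta$ extends the mate of $\upsilon\circ\ell^\flat$. Since $\upsilon$ is invertible, every map $g_cW\to\one$ is such a mate.
\end{proof}

For example, a connected space is weakly adjointable if it is the base of a fibration whose total space and fiber are finite complexes, and whose fiber has non-zero Euler characteristic.

\subsection{Proofs of the main theorems}\label{sec:proofs}
\begin{proof}[Proof of Theorem \ref{thmB}]
In case (1), $g$ is weakly adjointable by Theorem \ref{thm:loopfinite}, and $V$ is admissible by Proposition \ref{prop:admissible}. In case (2), Lemma \ref{lem:nakayama} shows that $U$ and $V$ are perfect on each fiber. So $g$ is weakly adjointable by Theorem \ref{thm:nonzero}, and $V$ is admissible by Lemma \ref{lem:perfect}. In both cases Theorem \ref{thm:formula} applies.
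\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Factor $g$ through its graph:
\[
BG\xrightarrow{\ i\ }BG\times BH\xrightarrow{\ q\ }BH.
\]
The fiber of $i$ is the finite complex $H$. So $i$ is adjointable, and $i_!V$ is dualizable \cite[\S4.2]{CCRY}. The map $q$ is loop-finite. By Theorem \ref{thmB} and \eqref{eq:CCRY},
\[
\chi_{\Ind_g(f)}\simeq\int_q\chi_{\Ind_i(f)}\simeq\int_q\bigl(\chi_f\circ\Tr_\cC(i^*)\bigr).
\]
This proves (1).

Completion at $p$ is a symmetric monoidal left adjoint, so it commutes with induction and with characters. Thus (2) follows from (1) once $\pi^0(X)\to\prod_p\pi_0\Sph_p^X$ is injective for $X=LBH$. The cofiber of $\Sph\to\prod_p\Sph_p$ is $H(\widehat\ZZ/\ZZ)$. So the kernel is a quotient of $H^{-1}(X;\widehat\ZZ/\ZZ)=0$.
\end{proof}

\begin{rem}
The proof of part (1) applies to any adjointable map followed by a map as in Theorem \ref{thmB}. This includes $X_{hG}\to\pt$ for a finite complex $X$ with an action of a compact Lie group $G$. In particular, it includes $B\Gamma\to\pt$ whenever the discrete group $\Gamma$ has a subgroup of finite index with a finite classifying space.
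\end{rem}

\section{Counterexamples}\label{sec:cex}
We finish by testing the hypotheses of Theorem \ref{thmB}. In each example $g$ is a map $A\to\pt$. In the first three, a vanishing character has a non-vanishing induced character. Comparison with the zero local system then excludes any formula, linear or not.

\begin{cex}[Arbitrary fibers]
Let $\cC=\Sp_p$ and $A=B(\ZZ/p^\infty)$. Let $U=\one[S^1]$ be the regular representation of $S^1$. Since $U^\vee\simeq\Sigma^{-1}U$, we have $\dim U=-\dim U$ in $\pi_0\one^{BS^1}$. Let $V$ be the restriction of $U\oplus U$ to $\ZZ/p^\infty\subset S^1$.

As $H^1(LA;\ZZ)=0$, the map $LA\to LBS^1\simeq S^1\times BS^1$ factors up to homotopy through the constant loops. So $\chi_V$ is pulled back from $2\dim U=0$. On the other hand, the fiber of $A\to BS^1$ is $K(\ZZ[1/p],1)$, which has the mod $p$ homology of a point. Hence $A_!V\simeq\one\oplus\one$, of dimension $2$.
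\end{cex}

\begin{cex}[Complex orientable coefficients]
Let $\cC$ be the $\infty$-category of modules over a non-zero complex orientable commutative ring spectrum $R$. Take $A=BS^1$ and $V=R[S^1]$. There is a cofiber sequence of local systems
\[
V\longrightarrow R\longrightarrow R\otimes S^{\mathbb C},
\]
and a Thom class identifies the last term with the constant system $\Sigma^2R$. Additivity of traces \cite[Theorem~F]{CCRY}, applied in $\cC^{LA}$, gives $\chi_V=1-1=0$. But $A_!V\simeq R$ has dimension $1$.
\end{cex}

\begin{cex}[Non-dualizable targets]
Let $\cC=\Sp_p$, $A=BC_p$ and $V=\one[C_p]$. Let $f\colon V\to V\otimes k$ be induced by the unit of $k$. The character $\chi_f\in H^0(LA;\FF_p)$ takes the values $p$ and $0$, so it vanishes. The trace of $\Ind_g(f)$ is $1\in\FF_p$.
\end{cex}

\begin{cex}[The uncompleted sphere]
Let $\cC=\Sp$, $A=BC_p$ and $V=\Sph[C_p]$. By the Segal conjecture, $\pi^0(LA)\cong(\ZZ\oplus\ZZ_p)^p$, where the projection to $\ZZ^p$ records the degree on each component. Every homomorphism $\ZZ_p\to\ZZ$ is zero, and $\chi_V$ has degrees $(p,0,\dots,0)$. So any map of spectra $\Sph^{LA}\to\Sph$ takes $\chi_V$ to a multiple of $p$, whereas $\dim A_!V=1$. Thus the dependence in Theorem \ref{thmC}(2) need not be realized by a map of spectra before completion.
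\end{cex}

\end{document}
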